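\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Sharp range of well-posedness for gKdV]
{The sharp range of well-posedness for the generalized Korteweg-de Vries equation in the scale critical $\hat L^r$ space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the powers $\alpha\ge3$ for which the generalized Korteweg-de Vries equation with nonlinearity $\pt_x(|u|^{\alpha-1}u)$ is well-posed in the scale critical space $\hat L^{(\alpha-1)/2}$. Large data local well-posedness and small data scattering hold for every $\alpha>(3+\sqrt{17})/2$. Norm inflation occurs for every $3\le\alpha\le(3+\sqrt{17})/2$. Well-posedness was previously known for $21/5<\alpha<23/3$. The main tool is a space-time estimate for the Airy equation in which Strichartz norms are replaced by bilinear transversality.
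\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gKdV}
\left\{\begin{aligned}
&\pt_tu+\pt_x^3u=\mu\pt_xF(u),\qquad F(u)=|u|^{\alpha-1}u,&&t,x\in\R,\\
&u(0,x)=u_0(x),&&x\in\R.
\end{aligned}\right.
\end{equation}
The data and the solution are real-valued, and $\mu\ne0$ may have either sign. The power $\alpha=3$ gives the modified KdV equation.

The equation is invariant under $u\mapsto\lambda^{2/(\alpha-1)}u(\lambda^3t,\lambda x)$. Among the spaces
\[
\hat L^\rho=\{f\in\mathcal S'(\R)\mid \|f\|_{\hat L^\rho}=\|\hat f\|_{L^{\rho'}}<\infty\},\qquad 1\le\rho\le\infty,
\]
the one whose norm is preserved by this scaling has the exponent
\[
r:=\frac{\alpha-1}2 .
\]
It is defined exactly when $\alpha\ge3$. We decide, for each such $\alpha$, whether \eqref{gKdV} is well-posed in $\hat L^r$.

Well-posedness in the scale critical Sobolev space was proved by Kenig-Ponce-Vega \cite{KPV} for integer powers $\alpha\ge5$, and by Tao \cite{T} for the quartic equation. Koch-Marzuola \cite{KM} and Strunk \cite{Strunk} extended these results to Besov spaces. In the $\hat L^\rho$ framework, Gr\"unrock \cite{G1} and Gr\"unrock-Vega \cite{GV} treated the modified KdV equation in subcritical spaces. See \cite{G2,HT,BH} for Schr\"odinger equations.

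The closest earlier work is that of Masaki-Segata \cite{MS1}. They proved local well-posedness and small data scattering for \eqref{gKdV} in $\hat L^r$ when
\begin{equation}\label{old}
21/5<\alpha<23/3 .
\end{equation}
They later constructed minimal non-scattering solutions \cite{MS2}, and enlarged the class of data to hat-Morrey spaces for $13/3<\alpha\le49/9$ \cite{MS3}. To our knowledge the range \eqref{old} has not been extended in either direction. The argument of \cite{MS1} rests on a Stein-Tomas type estimate, which requires $r>4/3$, and on its dual, which requires $r<4$. We go beyond both restrictions. The dividing power turns out to be
\[
\alpha_*:=\frac{3+\sqrt{17}}2=3.56\ldots,
\]
the positive root of $\alpha^2-3\alpha-2=0$. It coincides with the Strauss exponent of the one-dimensional nonlinear Schr\"odinger equation \cite{Str}.

\subsection{Local well-posedness}
Let $U(t)=e^{-t\pt_x^3}=\F^{-1}e^{it\xi^3}\F$. The \emph{profile} of a function $u(t,x)$ is $\tilde u(t,\xi)=e^{-it\xi^3}\hat u(t,\xi)$. We measure its quadratic variation in time separately at each frequency.

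\begin{definition}
Let $I$ be an open interval and $1<\rho<\infty$. The Banach space $\X^\rho(I)$ consists of those $u$ whose profile is measurable, is right-continuous in $t$ for a.e.\ $\xi$, and satisfies $\|u\|_{\X^\rho}:=\|u^*\|_{L^{\rho'}}<\infty$, where
\[
u^*(\xi)=\sup_{t\in I}|\tilde u(t,\xi)|+\sup_{t_0<\dots<t_n\text{ in }I}\Big(\sum_{j=1}^n|\tilde u(t_j,\xi)-\tilde u(t_{j-1},\xi)|^2\Big)^{1/2}.
\]
The closed subspace $\X_c^\rho(I)$ consists of the real-valued $u$ whose profile is continuous in $t$ for a.e.\ $\xi$.
\end{definition}

By dominated convergence, $\X^r_c(I)\subset C(I;\hat L^r)$. For $\alpha>\alpha_*$ we also have $\X^r(I)\subset L^\alpha_{\rm loc}$ (Lemma \ref{loc}). Thus \eqref{gKdV} makes sense in distributions for $u\in\X_c^r(I)$, and solutions are understood in this sense.

\begin{theorem}[Local well-posedness]\label{thm:lwp}
Let $\alpha>\alpha_*$. For every real-valued $u_0\in\hat L^r$ there is an open interval $I\ni0$ on which \eqref{gKdV} has a solution $u\in\X_c^r(I)$. The solution is unique in $\X_c^r(I)$. The same interval serves for all data in a neighborhood of $u_0$, and the data-to-solution map is Lipschitz continuous from this neighborhood into $\X_c^r(I)$.
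\end{theorem}

The solution satisfies the generalized Strichartz estimates of \cite{MS1}, and in the range \eqref{old} it is the solution constructed there. See Remark \ref{rem:same}.

\subsection{Scattering}
\begin{theorem}[Small data scattering]\label{thm:sc}
Let $\alpha>\alpha_*$. There is $\eps_0>0$ such that, if $\|u_0\|_{\hat L^r}\le\eps_0$, then the solution is global and $\|u\|_{\X^r(\R)}\le2\|u_0\|_{\hat L^r}$. Moreover there exist $u_\pm\in\hat L^r$ with
\[
\lim_{t\to\pm\infty}\|u(t)-U(t)u_\pm\|_{\hat L^r}=0 .
\]
\end{theorem}

For small data in weighted Sobolev spaces, scattering in $L^2$ is known for all $\alpha>3$ \cite{HN,Se}. In Theorem \ref{thm:sc} the data and the asymptotic states lie in the same scale critical space.

\begin{remark}
Let $m=\max(1,\lfloor r/2\rfloor)$. The proofs of Theorems \ref{thm:lwp} and \ref{thm:sc} use only that $F\in C^{m+2}(\R;\R)$ and $|F^{(j)}(y)|\le C|y|^{\alpha-j}$ for $0\le j\le m+2$. They therefore cover $F(u)=u^k$ for all integers $k\ge4$, and in particular the quartic KdV equation in $\hat L^{3/2}$.
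\end{remark}

\subsection{Ill-posedness}
A \emph{regular solution} on $[0,T]$ is a solution in $C([0,T];H^1)\cap L^\infty([0,T];H^2)$. For $\alpha\ge3$ and $u_0\in H^2$ it exists locally and is unique (Lemma \ref{energy}). For $\alpha>\alpha_*$ and $u_0\in H^2\cap\hat L^r$ it agrees with the solution of Theorem \ref{thm:lwp}.

\begin{theorem}[Norm inflation]\label{thm:ill}
Let $3\le\alpha\le\alpha_*$. For every $\eps>0$ there are a real-valued $u_0\in\mathcal S(\R)$ and $T\in(0,\eps)$ such that the regular solution exists on $[0,T]$ and
\[
\|u_0\|_{\hat L^r}<\eps,\qquad\|u(T)\|_{\hat L^r}>1/\eps .
\]
\end{theorem}

In this range the flow of smooth data has no extension to $\hat L^r$ which is continuous at the origin. Hence, for $\alpha\ge3$, \emph{the problem \eqref{gKdV} is locally well-posed in $\hat L^{(\alpha-1)/2}$ if and only if $\alpha>\alpha_*$.}

We describe the method and its sources. The key to well-posedness is Proposition \ref{key}, which bounds the integral of a product of Airy waves without placing any factor in a Strichartz space. One factor is dominated pointwise by minima of pairs of waves with separated frequencies. Every other wave is transversal to one member of such a pair, and this yields a local smoothing estimate. The pointwise bound is a variant of the broad-narrow decomposition of Bourgain-Guth \cite{BG}, without loss, on the Whitney pairs of Tao-Vargas-Vega \cite{TVV}. Scales are summed by Hedberg's argument \cite{He} and by a Morrey type embedding as in \cite{BV,MS2}. Spaces of bounded quadratic variation come from \cite{KT,HHK} and were applied to gKdV in \cite{KM,Strunk}. Taking the variation frequency by frequency follows Herr-Tataru-Tzvetkov \cite{HTT}. For large $\alpha$ we use a higher order form of Meyer's telescoping series \cite{Me}, together with a uniform frequency decomposition as in \cite{WH}.

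For $3<\alpha\le\alpha_*$, norm inflation comes from five Schr\"odinger waves whose curved phases cancel identically. They are transferred to \eqref{gKdV} by the modulation approximation used in \cite{CCT,MS2}. This interaction is absent when $\alpha=3$. There we use the phase shift that one wave produces on another in weakly nonlinear geometric optics (see \cite{Ca} for this method).

Section 2 contains the estimates for the Airy equation and Section 3 the nonlinear estimates. The theorems are proved in Section 4. Appendix A recalls the energy method for regular solutions.

We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on $\alpha,\mu$ and fixed exponents unless stated otherwise. Also $\jp\xi=(1+\xi^2)^{1/2}$, and $|D_x|^s$ is the multiplier $|\xi|^s$. The letters $K,L,\ell$ denote elements of $2^{\mathbb Z}$ in Sections 2 and 3. There, $\iint$ without limits is the integral over $I\times\R$.

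\section{Estimates for the Airy equation}

In Sections 2 and 3 we assume $\alpha>\alpha_*$. We say that $u$ has \emph{frequency in $E$} if $u^*=0$ a.e.\ outside $E$. We write $u_E$ for the sharp Fourier projection of $u$ to $E$, and set $u_L=u_{\{L\le|\xi|<2L\}}$ and $u_{<L}=u_{\{|\xi|<L\}}$. The following facts are immediate from the definition.
\begin{itemize}
\item $\|U(t)f\|_{\X^\rho}=\|f\|_{\hat L^\rho}$. A Fourier multiplier multiplies $u^*$ by the modulus of its symbol.
\item Complex conjugation and translation in $x$ are isometries. So is the map $u\mapsto L^{-1/\rho}u(L^{-3}t,L^{-1}x)$ from $\X^\rho(I)$ to $\X^\rho(L^3I)$.
\item Functions with frequency in a compact subset of $\R\setminus\{0\}$ are dense in $\X^\rho$ and in $\X_c^\rho$. If $u$ has bounded frequency, then each $\pt_x^ju(t)$ is bounded in $L^{\max(2,\rho)}\cap L^\infty$.
\end{itemize}

Set
\[
m=\max(1,\lfloor r/2\rfloor),\qquad\beta=\alpha-m>\max(2,r).
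\]
We fix $p>\max(2,r)$ and $q>\max(2,r')$ so close to these lower bounds that
\begin{gather}
p<2r,\qquad q<2r',\qquad\delta:=1-\frac mp-\frac1q>0,\label{E1}\\
\frac\alpha p+\frac1q>2,\label{E2}\\
\gamma:=m\Big(\frac3p-\frac1r\Big)+\Big(\frac3q-\frac1{r'}\Big)-1>0,\label{E3}\\
1-\frac2q<\frac2p-\frac1r\quad\text{if }m\ge2.\label{E4}
\end{gather}
To see that this is possible, consider the limiting values. If $r<2$, they are $(p,q)=(2,r')$ and $m=1$. Then \eqref{E1} is clear, \eqref{E2} reads $2r^2-r-2>0$, which is the condition $\alpha>\alpha_*$, and $\gamma=5/2-3/r>0$. If $r\ge2$, they are $(p,q)=(r,2)$. Then $\delta=1/2-m/r\ge0$, which becomes positive when $p$ and $q$ are increased. Moreover $\gamma=(2m+1)/r-1/2>0$, and the other conditions are clear.

To obtain smallness on short intervals we use the weaker norm
\[
\|u\|_{Z(I)}=\sup_L\ \min(1,L^3|I|)^{\delta/\beta}\|u_L\|_{\X^r(I)}\le\|u\|_{\X^r(I)} .
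\]
It is also invariant under scaling. Since $\|u_L\|_{\X^r}\to0$ as $L\to\infty$,
\begin{equation}\label{Zsmall}
\|u\|_{Z(I')}\to0\quad\text{as }|I'|\to0,\ I'\subset I,\quad\text{for each }u\in\X^r(I).
\end{equation}

\begin{proposition}\label{key}
Let $u,z_1,\dots,z_m\in\X^r(I)$ and $v\in\X^{r'}(I)$. Suppose that $u$ has frequency in $(-2,2)$, and that each of $z_1,\dots,z_m,v$ has frequency in some interval of length one. Then
\[
\iint|u|^\beta|z_1\cdots z_mv|\lesssim\|u\|_{Z(I)}^\beta\,\big\||D_x|^{-2/q}v\big\|_{\X^{r'}}\prod_{i=1}^m\big\||D_x|^{-2/p}z_i\big\|_{\X^r}.
\]
\end{proposition}

The proof needs four lemmas. The first is the standard decomposition of a function of bounded variation \cite{KT,HHK}.

\begin{lemma}\label{steps}
Let $B$ be a Banach space and $1\le a<\infty$. Let $h:I\to B$ be right-continuous, with $\|h(t)\|\le1$ and $\sum_j\|h(t_j)-h(t_{j-1})\|^a\le1$ for all increasing sequences $(t_j)$. Then $h=\sum_{n\ge0}h_n$ uniformly, where $h_n$ is a step function with $O(2^{an})$ steps and $\|h_n(t)\|\le3\cdot2^{-n}$.
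\end{lemma}

\begin{proof}[Proof of Lemma \ref{steps}]
Start from $t_0=\inf I$, where $h$ has a limit, and put $t_{j+1}=\inf\{t>t_j:\|h(t)-h(t_j)\|>2^{-n}\}$. There are at most $2^{an}$ such times. The step function $k_n$ equal to $h(t_j)$ on $[t_j,t_{j+1})$ is within $2^{-n}$ of $h$. Take $h_0=k_0$ and $h_n=k_n-k_{n-1}$.
\end{proof}

We use it through the following transfer principle. Let $2<s<\infty$, let $\nu$ be an absolutely continuous measure on $I\times\R$, and let $d$ be a weight which is bounded above and below on a bounded set $E$. If
$\|U(t)f\|_{L^s(\nu)}\le A\|d^{-1/s}\hat f\|_{L^{s'}}$ whenever $\hat f$ is supported in $E$, then
\begin{equation}\label{transfer}
\|z\|_{L^s(\nu)}\lesssim A\|d^{-1/s}z^*\|_{L^{s'}}
\end{equation}
for all $z$ with frequency in $E$. Indeed, normalize the last norm to be one. Since $s'<2$, Minkowski's inequality shows that Lemma \ref{steps} applies to $\tilde z$ with $a=2$ and $B=d^{1/s}L^{s'}(E)$. The $n$-th piece contributes $O(A\,4^{n/s}2^{-n})$, which is summable.

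A \emph{Whitney pair} of length $\ell=\ell_\tau$ is a pair $\tau=(J,J')$ of subintervals of $[1,2)$ such that $J=[j\ell,(j+1)\ell)$ for an integer $j$, and $J'=J+2\ell$ or $J'=J+3\ell$. Put
\[
c_\tau=(j+\tfrac32)\ell,\qquad d_\tau(\xi)=\ell+|\xi^2-c_\tau^2| .
\]
For $u\in\X^r(I)$ with frequency in $[1,2)$, put
\[
w_\tau=\min(|u_J|,|u_{J'}|),\qquad d\nu_\tau=w_\tau^p\,dxdt,\qquad A_\tau=\|u^*\|_{L^{p'}(J\cup J')} .
\]

\begin{lemma}[Pointwise bound]\label{point}
If $\|u\|_{\X^r}\le1$ and $0<b<\beta$, then
\[
|u|^\beta\lesssim\sup_\tau\ \ell_\tau^{(\beta-b)/r}w_\tau^b\qquad\text{on }I\times\R.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{point}]
Fix $(t,x)$. H\"older's inequality gives $|u_E|\le|E|^{1/r}$. Let $W_\ell$ be the maximum of $w_\tau$ over the pairs of length $\ell$. Let $M_\ell$ be the maximum of $|u_E|$ over the sets $E\subset[1,2)$ which are unions of two adjacent dyadic intervals of length $\ell$. Then $M_{1/2}=|u|$, and $M_\ell\to0$ as $\ell\to0$.

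A set $E$ occurring in $M_{2\ell}$ consists of four consecutive intervals of length $\ell$. The two outer ones form a Whitney pair, so one of them can be removed at a cost of at most $W_\ell$. The same is true of the two outer intervals among the remaining three. Hence $M_{2\ell}\le M_\ell+2W_\ell$, and $|u|\le2\sum_\ell W_\ell$.

Let $H$ be the supremum in the statement. Then
\[
W_\ell\le\min\big(\ell^{1/r},\ H^{1/b}\ell^{-(\beta-b)/(rb)}\big).
\]
Use the first bound for $\ell^{1/r}\le H^{1/\beta}$ and the second otherwise. The two geometric series give $\sum_\ell W_\ell\lesssim H^{1/\beta}$.
\end{proof}

\begin{lemma}[Local smoothing]\label{bil}
Let $2<s<\infty$ and let $z$ have bounded frequency. Then
\[
\|z\|_{L^s(\nu_\tau)}\lesssim A_\tau^{p/s}\,\|d_\tau^{-1/s}z^*\|_{L^{s'}} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{bil}]
We have $|\xi^2-\eta^2|\ge d_\tau(\eta)$ if $\xi\in J$ and $|\eta|\ge c_\tau$, and also if $\xi\in J'$ and $|\eta|<c_\tau$. Split $z$ accordingly. We treat the part with $|\eta|\ge c_\tau$, using $w_\tau\le|u_J|$. The other part is treated in the same way with $J'$.

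Let $\hat f$ be supported in $J$ and $\hat g$ in a bounded subset of $\{|\eta|\ge c_\tau\}$. The map $(\xi,\eta)\mapsto(\xi+\eta,\xi^3+\eta^3)$ has Jacobian $3|\xi^2-\eta^2|$ and is at most two-to-one where $\xi+\eta\neq0$. By Plancherel's theorem,
\[
\iint|U(t)f|^2|U(t)g|^2\lesssim\|\hat f\|_{L^2}^2\|d_\tau^{-1/2}\hat g\|_{L^2}^2 .
\]
Fix $g$ and regard $|U(t)g|^2dxdt$ as a measure. Interpolating with $\|U(t)f\|_{L^\infty}\le\|\hat f\|_{L^1}$ and applying \eqref{transfer} with exponent $p$, we get
\[
\|U(t)g\|_{L^2(\nu_\tau)}^2\le\iint|u_J|^p|U(t)g|^2\lesssim A_\tau^p\|d_\tau^{-1/2}\hat g\|_{L^2}^2 .
\]
Now write $\hat g=d_\tau h$. The map $h\mapsto U(t)g$ is bounded from $L^2(d_\tau d\xi)$ to $L^2(\nu_\tau)$ with norm $O(A_\tau^{p/2})$, and from $L^1(d_\tau d\xi)$ to $L^\infty$ with norm at most one. The Riesz-Thorin theorem gives
\[
\|U(t)g\|_{L^s(\nu_\tau)}\lesssim A_\tau^{p/s}\|d_\tau^{-1/s}\hat g\|_{L^{s'}},
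\]
and \eqref{transfer} finishes the proof.
\end{proof}

For $g\ge0$ define
\begin{align*}
[g]_\tau^{\rho,s}&=\ell_\tau^{2/s-1/\rho}\|d_\tau^{-1/s}g\|_{L^{s'}},\\
\mathcal N_{\rho,s}(g)&=\|g\|_{L^{\rho'}(|\xi|\le4)}+\big\||\xi|^{-2/s}g\big\|_{L^{s'}(|\xi|>4)} .
\end{align*}

\begin{lemma}[Summation]\label{sum}
Let $\rho>1$, $s>\max(2,\rho)$ and $0<1/\sigma<2/s-1/\rho$. Then
\[
\Big(\sum_\tau([g]_\tau^{\rho,s})^\sigma\Big)^{1/\sigma}\lesssim\mathcal N_{\rho,s}(g).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{sum}]
On $|\xi|>4$ we have $d_\tau\gtrsim\xi^2$. There are $O(1/\ell)$ pairs of length $\ell$, and $\sum_{\ell\le1}\ell^{\sigma(2/s-1/\rho)-1}<\infty$. This settles that part of $g$. Since $d_\tau$ is even, we may now assume that $g$ is supported in $[0,4]$ and $\|g\|_{L^{\rho'}}=1$.

The hypotheses give $s'<\rho'<\sigma$. Choose $s'<a_-<\rho'<a_+<\sigma$ with $1/\sigma<2/s-1+1/a_\pm$, and let $a$ be either of $a_\pm$. On $J_i=[i\ell,(i+1)\ell)$, $i\ge0$, we have $d_\tau\gtrsim\ell\jp{i-j}$. By H\"older's inequality on each $J_i$,
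\[
[g]_\tau^{\rho,s}\lesssim\ell^{1/\rho'-1/a}\Big(\sum_i\jp{i-j}^{-s'/s}\|g\|_{L^a(J_i)}^{s'}\Big)^{1/s'} .
\]
The condition on $a$ says that convolution with $\jp i^{-s'/s}$ maps $\ell^{a/s'}$ to $\ell^{\sigma/s'}$, by Young's inequality. Thus
\[
\Big(\sum_{\ell_\tau=\ell}([g]_\tau^{\rho,s})^\sigma\Big)^{1/\sigma}\lesssim\ell^{1/\rho'-1/a}\|g\|_{L^a}.
\]
Apply this with $a_+$ to $g_+^\ell=g\mathbf 1_{\{\ell g^{\rho'}\le1\}}$ and with $a_-$ to $g_-^\ell=g-g_+^\ell$. Summing a geometric series under the integral sign gives
\[
\sum_\ell\ell^{a_\pm/\rho'-1}\int(g_\pm^\ell)^{a_\pm}d\xi\lesssim\int g^{\rho'}d\xi=1 .
\]
Since $a_\pm<\sigma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
{\bf Step 1.} Suppose that $u$ has frequency in $[1,2)$ and $\|u\|_{\X^r}=1$. We show that, for all $z_i$ and $v$ with bounded frequency,
\begin{equation}\label{core}
\iint|u|^\beta|z_1\cdots z_mv|\lesssim\min(1,|I|)^\delta\,\mathcal N_{r',q}(v^*)\prod_i\mathcal N_{r,p}(z_i^*).
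\end{equation}
By \eqref{E2} we can fix $b<\beta$ with $(b+m)/p+1/q>2$. Equivalently, $p_1:=(b-p)/\delta>p$. For a pair $\tau$ of length $\ell$ put
\[
a_\tau=[u^*]^{r,p}_\tau,\qquad h=\ell^{1/r}a_\tau,\qquad Q=\ell^{-3}h^p .
\]
Since $d_\tau\lesssim\ell$ on $J\cup J'$, we have $A_\tau\lesssim\ell^{-1/p}h$, and hence $w_\tau\lesssim h$. Lemma \ref{bil} now reads
\begin{equation}\label{bil2}
\|z\|_{L^s(\nu_\tau)}\lesssim Q^{1/s}\ell^{1/\rho}[z^*]_\tau^{\rho,s}.
\end{equation}
Taking $z=u_J$ gives $\int w_\tau^p\,d\nu_\tau\lesssim Qh^p$. The Hausdorff-Young inequality gives $\|u_J(t)\|_{L^p}\lesssim A_\tau$, so the same integral is also $O(|I|\ell^{-1}h^{2p})=O(|I|Qh^p)$. Therefore
\[
\int w_\tau^{p_1}d\nu_\tau\lesssim\min(1,|I|)\,Qh^{p_1}.
\]
Apply H\"older's inequality for $\nu_\tau$, with $\delta+m/p+1/q=1$, and then \eqref{bil2}:
\begin{align*}
\iint w_\tau^b|z_1\cdots z_mv|
&\le\Big(\int w_\tau^{p_1}d\nu_\tau\Big)^\delta\|v\|_{L^q(\nu_\tau)}\prod_i\|z_i\|_{L^p(\nu_\tau)}\\
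&\lesssim\min(1,|I|)^\delta\,\ell^{-3+(b+m)/r+1/r'}a_\tau^b\,[v^*]_\tau^{r',q}\prod_i[z_i^*]_\tau^{r,p}.
\end{align*}
Because $\alpha/r+1/r'=3$, the power of $\ell$ is $-(\beta-b)/r$. It cancels the power in Lemma \ref{point}, and so
\[
\iint|u|^\beta|z_1\cdots z_mv|\lesssim\min(1,|I|)^\delta\sum_\tau a_\tau^b\,[v^*]_\tau^{r',q}\prod_i[z_i^*]_\tau^{r,p}.
\]
By the choice of $b$,
\[
(b+m)\Big(\frac2p-\frac1r\Big)+\Big(\frac2q-\frac1{r'}\Big)>4-\frac\alpha r-\frac1{r'}=1,
\]
and both brackets are positive by \eqref{E1}. Hence there are $\sigma_1,\sigma_2$ with $0<1/\sigma_1<2/p-1/r$, $0<1/\sigma_2<2/q-1/r'$ and $(b+m)/\sigma_1+1/\sigma_2=1$. H\"older's inequality in $\tau$ and Lemma \ref{sum} prove \eqref{core}. By conjugation, \eqref{core} also holds for frequency in $(-2,-1]$.

{\bf Step 2.} Let $L\le1$. Rescale \eqref{core} so that it applies to $u_L$. The integral acquires a factor $L^{-1}$, the length $|I|$ becomes $L^3|I|$, and $\mathcal N_{\rho,s}(z^*)$ becomes
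\[
\|z^*\|_{L^{\rho'}(|\xi|\le4L)}+L^{3/s-1/\rho}\big\||\xi|^{-2/s}z^*\big\|_{L^{s'}(|\xi|>4L)} .
\]
If $z$ has frequency in a unit interval, this is $\lesssim L^{3/s-1/\rho}\||\xi|^{-2/s}z^*\|_{L^{\rho'}}$, because $s'<\rho'$ and $3/s-1/\rho<2/s$. So the asserted estimate holds for $u_L$ with the extra factor $L^\gamma$. By \eqref{E3} we can sum over $L\le1$, using the triangle inequality in $L^\beta(|z_1\cdots z_mv|\,dxdt)$.
\end{proof}

\section{Nonlinear estimates}

Fix $t_0\in I$. If $u\in\X_c^r(I)$ has bounded frequency, then $\pt_xF(u)\in L^\infty(I;L^1)$, and we put
\[
\D(u)(t)=\int_{t_0}^tU(t-t')\pt_xF(u(t'))\,dt' .
\]

\begin{proposition}\label{nonlin}
The map $\D$ extends continuously to $\X_c^r(I)\to\X_c^r(I)$, and
\begin{equation}\label{lip}
\|\D(u)-\D(u')\|_{\X^r}\lesssim(\|u\|_{Z}+\|u'\|_{Z})^{\beta-1}(\|u\|_{\X^r}+\|u'\|_{\X^r})^m\|u-u'\|_{\X^r}
\end{equation}
with a constant independent of $I$ and $t_0$. Moreover $w=\D(u)$ is the unique distributional solution in $C(I;\hat L^r)$ of $\pt_tw+\pt_x^3w=\pt_xF(u)$, $w(t_0)=0$.
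\end{proposition}

We first prove three lemmas. A \emph{test wave} is a function $\phi\in\X^{r'}(I)$ which has bounded frequency and vanishes outside a compact time interval.

\begin{lemma}\label{dual}
Let $H\in L^\infty(I;L^1)$, and suppose that $|\iint H\phi|\le A\|\phi\|_{\X^{r'}}$ for all test waves $\phi$. Then $w=\int_{t_0}^tU(t-t')H(t')dt'$ has a continuous profile and $\|w\|_{\X^r}\le6A$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{dual}]
The profile $\tilde w=\int_{t_0}^te^{-it'\xi^3}\hat H(t',\xi)dt'$ is continuous in $t$. For a finite set $E\subset I$, let $V_E(\xi)$ be the quadratic variation of $\tilde w(\cdot,\xi)$ over increasing sequences in $E$. Choose, measurably in $\xi$, a maximizing sequence $(s_j)$ and numbers $c_j$ with $\sum|c_j|^2\le1$ and
$V_E(\xi)=\sum_j\bar c_j(\tilde w(s_j,\xi)-\tilde w(s_{j-1},\xi))$.

For bounded, compactly supported $g\ge0$, define $\phi$ by $\tilde\phi(t,\xi)=g(\xi)\sum_jc_j\mathbf 1_{[s_{j-1},s_j)}(t)$. Along any increasing sequence of times, each $c_j$ occurs in at most two nonzero increments. Hence $\phi^*\le3g$, and
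\[
\int V_E\,g\,d\xi=\iint H\bar\phi\le3A\|g\|_{L^r}.
\]
Thus $\|V_E\|_{L^{r'}}\le3A$. Let $E$ increase to a dense set. Since $\tilde w(t_0)=0$, the supremum of $|\tilde w|$ is at most its variation, and the lemma follows.
\end{proof}

We say that $G(t,x)$ is \emph{controlled at scale $K$ with constant $\Gamma$} if it is $C^1$ in $x$ and
\[
|G|+K^{-1}|\pt_xG|\le\sum_k|y_k|^\beta,\qquad\sum_k\|y_k\|_{Z(I)}^\beta\le\Gamma,
\]
for finitely many $y_k\in\X^r(I)$ with frequency in $(-2K,2K)$.

\begin{lemma}\label{block}
There is $\epsilon>0$ with the following property. Let $G$ be controlled at scale $K$ with constant $\Gamma$. Let $z_1,\dots,z_m\in\X^r(I)$ have frequency in bounded subsets of $\{|\xi|\ge K\}$, and let $z_1$ have frequency in $\{|\xi|<2K\}$. Then, for every test wave $\phi$,
\[
\Big|\iint Gz_1\cdots z_m\pt_x\phi\Big|\lesssim\Gamma\,\Big\|\min\Big(\frac{|\xi|}K,\frac K{|\xi|}\Big)^\epsilon\phi^*\Big\|_{L^r}\prod_i\|z_i\|_{\X^r}.
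\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{block}]
By scaling we take $K=1$. Let $z_{i,n}$ and $\phi_n$ be the projections to $[n,n+1)$, $n\in\mathbb Z$. The product $\Pi=z_{1,n_1}\cdots z_{m,n_m}\pt_x\phi_{n_0}$ has spatial spectrum in $[n,n+m+1]$, where $n=n_0+\dots+n_m$. If $|n|$ is large, then $\Pi=\pt_x(k_n*\Pi)$, where the symbol of $k_n$ is $1/(i\xi)$ times a translate of a fixed cutoff. In particular $\|k_n\|_{L^1}\lesssim|n|^{-1}$. Since $G(t)\in W^{1,1}$, we may integrate by parts. For every $n$ we obtain
\[
\Big|\iint G\Pi\Big|\lesssim\jp n^{-1}\sup_{x_0}\iint(|G|+|\pt_xG|)(t,x)\,|\Pi(t,x-x_0)| .
\]
Put $\zeta_i(n)=\jp n^{-2/p}\|z_{i,n}\|_{\X^r}$. Proposition \ref{key} gives
\begin{equation}\label{piece}
\Big|\iint G\Pi\Big|\lesssim\Gamma\jp n^{-1}\big\||\xi|^{1-2/q}\phi_{n_0}^*\big\|_{L^r}\prod_i\zeta_i(n_i).
\end{equation}

By \eqref{E1} and \eqref{E4}, there is $\kappa$ with $1-2/q<\kappa<1/r$, and with $\kappa<2/p-1/r$ if $m\ge2$. Then $\jp n^{\kappa-1}\in\ell^{r'}$, and
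\[
\sum_n\jp n^\kappa\zeta_i(n)\lesssim\|z_i\|_{\X^r}.
\]
For $i=1$ this holds because the sum has boundedly many terms. For $i\ge2$ it follows from H\"older's inequality, as $\jp n^{\kappa-2/p}\in\ell^r$.

Insert $1\lesssim\jp{n_0}^{-\kappa}\jp n^\kappa\prod_i\jp{n_i}^\kappa$ in \eqref{piece}. Sum first in $n_0$ by H\"older's inequality, and then in $n_1,\dots,n_m$. The result is
\[
\Big|\iint Gz_1\cdots z_m\pt_x\phi\Big|\lesssim\Gamma\big\|\jp\xi^{-\kappa}|\xi|^{1-2/q}\phi^*\big\|_{L^r}\prod_i\|z_i\|_{\X^r}.
\]
Take $\epsilon=\min(1-2/q,\ \kappa-1+2/q)$.
\end{proof}

\begin{lemma}\label{loc}
For every unit square $Q\subset\R^2$ we have $\|u\|_{L^\alpha(Q\cap(I\times\R))}\lesssim\|u\|_{\X^r(I)}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{loc}]
The part $u_{<1}$ is bounded by $C\|u\|_{\X^r}$. Take a free wave $v$ with $|v|\ge1$ on $Q$ and $v^*\lesssim\mathbf 1_{[1/20,1/10]}$. For $K\ge1$, rescale Proposition \ref{key} and take for $z_i$ the positive or negative frequency part of $u_K$. This gives $\iint|u_K|^\alpha|v|\lesssim K^{2/q-1}\|u\|_{\X^r}^\alpha$. Since $q>2$, we can sum over $K$.
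\end{proof}

\begin{proof}[Proof of Proposition \ref{nonlin}]
First let $u,u'$ have frequency in a compact subset of $\R\setminus\{0\}$. For a real number $u$, the function $y\mapsto\sum_{j<m}F^{(j)}(y)(u-y)^j/j!$ vanishes at $0$, equals $F(u)$ at $u$, and has derivative $F^{(m)}(y)(u-y)^{m-1}/(m-1)!$. Integrating along the segments
$y=y_{K,\theta}=u_{<K}+\theta u_K$, $0\le\theta\le1$, gives the finite sum
\begin{equation}\label{taylor}
F(u)=\frac1{(m-1)!}\sum_K\int_0^1F^{(m)}(y)\,u_K\,(u-y)^{m-1}d\theta .
\end{equation}
Here $u-y$ has frequency in $\{|\xi|\ge K\}$ and $\|u-y\|_{\X^r}\le\|u\|_{\X^r}$. Define $y'$ from $u'$ in the same way, and write
\[
\mathcal Z=\|u\|_Z+\|u'\|_Z,\qquad\mathcal R=\|u\|_{\X^r}+\|u'\|_{\X^r},\qquad\Delta=\|u-u'\|_{\X^r}.
\]
We may assume $\Delta>0$. The function $F^{(m)}(y')$ is controlled at scale $K$ with constant $O(\mathcal Z^\beta)$. For $G=F^{(m)}(y)-F^{(m)}(y')$ we use $\beta>2$ to get
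\[
|G|+K^{-1}|\pt_xG|\lesssim Y_1^{\beta-1}Y_2\le\frac\Delta{\mathcal Z}\Big(Y_1^\beta+\Big(\frac{\mathcal Z}\Delta Y_2\Big)^\beta\Big),
\]
where $Y_1=|y|+|y'|+K^{-1}(|\pt_xy|+|\pt_xy'|)$ and $Y_2=|y-y'|+K^{-1}|\pt_x(y-y')|$. So $G$ is controlled with constant $O(\mathcal Z^{\beta-1}\Delta)$.

Subtract the expansions \eqref{taylor} for $u$ and $u'$, changing one factor at a time. Lemma \ref{block} applies to every term, with $z_1$ equal to $u_K$, $u'_K$ or $(u-u')_K$. For any $z\in\X^r$, H\"older's inequality in $K$ gives
\[
\sum_K\|z_K\|_{\X^r}\big\|\min(|\xi|/K,K/|\xi|)^\epsilon\phi^*\big\|_{L^r}\lesssim\|z\|_{\X^r}\|\phi\|_{\X^{r'}} .
\]
As $\mathcal Z\le\mathcal R$, we conclude that
\[
\Big|\iint(F(u)-F(u'))\pt_x\phi\Big|\lesssim\mathcal Z^{\beta-1}\mathcal R^m\Delta\,\|\phi\|_{\X^{r'}} .
\]
Lemma \ref{dual} yields \eqref{lip}, and the extension follows by density.

By Lemma \ref{loc}, $u\mapsto F(u)$ is continuous from $\X^r_c$ into $L^1$ of unit squares, uniformly in the square. Hence the equation for $\D(u)$ passes to the limit. A solution of the homogeneous Airy equation in $C(I;\hat L^r)$ which vanishes at $t_0$ is zero, as one sees by pairing it with free Schwartz waves. This gives the uniqueness.
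\end{proof}

\section{Proofs of the main theorems}

\subsection{Local well-posedness and scattering}
By Proposition \ref{nonlin}, a function $u\in\X_c^r(I)$ solves \eqref{gKdV} if and only if $u=U(t)u_0+\mu\D(u)$, where $t_0=0$. Let $C_1$ be $|\mu|$ times the constant in \eqref{lip}.

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
Let $R=\|u_0\|_{\hat L^r}$. Since $\beta>2$, there is $\eta\in(0,1)$ with
\[
C_1(6\eta)^{\beta-1}(2R+4)^{m+1}\le\eta .
\]
By \eqref{Zsmall}, choose $I\ni0$ with $\|U(t)u_0\|_{Z(I)}\le\eta$. On the ball of radius $2\eta$ about $U(t)u_0$ in $\X^r_c(I)$ we have $\|u\|_Z\le3\eta$ and $\|u\|_{\X^r}\le R+2$. Let $\|u_0'-u_0\|_{\hat L^r}\le\eta$. By \eqref{lip}, the map $u\mapsto U(t)u_0'+\mu\D(u)$ sends this ball into itself and has Lipschitz constant at most $1/2$. Its fixed point is a solution, and depends on $u_0'$ with Lipschitz constant at most $2$.

Suppose that two solutions in $\X_c^r(I)$ agree at a time $t_0$. By \eqref{Zsmall} and \eqref{lip}, they agree on a short interval around $t_0$. The set of times at which they agree is thus open and closed in $I$. This proves uniqueness.
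\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
Take $I=\R$. If $\eps_0$ is small, \eqref{lip} shows that $u\mapsto U(t)u_0+\mu\D(u)$ is a contraction on the ball $\|u\|_{\X^r}\le2\|u_0\|_{\hat L^r}$. A function of finite quadratic variation has limits at $\pm\infty$. So $\tilde u(t,\xi)$ converges for a.e.\ $\xi$ as $t\to\pm\infty$. It is dominated by $u^*$, and hence converges in $L^{r'}$.
\end{proof}

\begin{remark}\label{rem:same}
It is shown in \cite{MS1} that
\[
\big\||D_x|^{2/q_1-1/p_1}U(t)f\big\|_{L_x^{p_1}L_t^{q_1}}\lesssim\|f\|_{\hat L^r}\quad\text{if}\quad\frac2{p_1}+\frac1{q_1}=\frac1r,\ \ p_1>4,\ \ \frac1{p_1}+\frac1{q_1}<\frac12 .
\]
These conditions imply $\min(p_1,q_1)>a:=\max(2,r')$. The profile of $u\in\X^r$ has bounded $a$-variation in $L^{r'}$. By Lemma \ref{steps}, the same norms of $u$ are therefore bounded by $C\|u\|_{\X^r}$. In the range \eqref{old} they include the two norms used for the contraction in \cite{MS1}, so the two solutions coincide.

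If $u$ is a regular solution with $u_0\in\hat L^r$, then $\pt_xF(u)$ is bounded in $L^1\cap H^1\subset\hat L^r$. By Minkowski's inequality $u\in\X_c^r$ on bounded intervals. Hence $u$ is the solution of Theorem \ref{thm:lwp}.
\end{remark}

\subsection{Norm inflation for $3<\alpha\le\alpha_*$}
For $N\ge1$ we use the norms
\[
\|f\|_{H_N^k}^2=\sum_{j=0}^kN^{-2j}\|\pt_x^jf\|_{L^2}^2,\qquad\|f\|_{W_N}=\|f\|_{L^\infty}+N^{-1}\|\pt_xf\|_{L^\infty}.
\]
The next lemma is classical. Its proof is recalled in Appendix A.

\begin{lemma}\label{energy}
Let $\alpha\ge3$ and $u_0\in H^2$. There is a unique regular solution on a time interval whose length depends only on $\|u_0\|_{H^2}$. It satisfies
\begin{equation}\label{en}
\|u(t)\|_{H_N^k}\le\|u_0\|_{H_N^k}\exp\Big(CN\int_0^t\|u\|_{W_N}^{\alpha-1}dt'\Big)
\end{equation}
with $k=2$, and also with $k=4$ if $\alpha=3$ and $u_0\in H^4$. In particular it can be continued as long as the integral stays bounded.
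\end{lemma}

In this subsection $3<\alpha\le\alpha_*$, which gives
\begin{equation}\label{sub}
\frac1{r'}\le\frac12-\frac1\alpha<\frac14<\frac1\alpha .
\end{equation}
We put $F(z)=|z|^{\alpha-1}z$ for complex $z$ as well, and $S(t)=\F^{-1}e^{it\xi^2}\F$. Fix $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$.

\begin{lemma}[Five-wave resonance]\label{five}
There are $c_0,C_0>0$ such that for every large $\lambda$ there is $g_\lambda\in\mathcal S(\R)$ with
\begin{gather*}
|\hat g_\lambda|\le C_0\lambda^{1/\alpha-1/2}\mathbf 1_{\{\lambda/C_0\le|\xi|\le C_0\lambda\}},\\
\|S(t)g_\lambda\|_{L^\infty}\le C_0b_\lambda(t)\quad(t\ge0),\qquad b_\lambda(t):=\lambda^{1/\alpha}(1+\lambda t)^{-1/2},\\
\Re\int_0^\infty\!\!\int_\R F(S(t)g_\lambda)\,\psi\,dxdt\ge c_0 .
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{five}]
{\bf Step 1. The phases.} Let $\Omega_1,\dots,\Omega_5$ be the intervals $(-\infty,0)$, $(0,1)$, $(1,\infty)$, $(-\infty,1)$, $(1,\infty)$. For $s>0$, $x\in\R$ and $\eta\in\Omega_k$ set
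\[
\Phi_k(\eta)=x\eta+s\eta^2-P_k(\eta),\qquad
P_k=\begin{cases}\log|\eta(\eta-1)|&k=1,2,3,\\2\log|\eta-1|&k=4,5.\end{cases}
\]
Then $\Phi_k''\ge2s$, and $\Phi_k\to+\infty$ at both ends of $\Omega_k$. So $\Phi_k$ has a unique critical point $\eta_k(s,x)$, which is smooth in $(s,x)$. The critical value $\phi_k$ satisfies $\pt_x\phi_k=\eta_k$ and $\pt_s\phi_k=\eta_k^2$.

The points $\eta_4,\eta_5$ are the roots of $P(\eta)=2s\eta^2+(x-2s)\eta-(x+2)$. The points $\eta_1,\eta_2,\eta_3$ are the roots of $\eta P(\eta)+1$. These polynomials have the same three leading coefficients. Hence
\[
\eta_1+\eta_2+\eta_3=\eta_4+\eta_5,\qquad\eta_1^2+\eta_2^2+\eta_3^2=\eta_4^2+\eta_5^2 .
\]
It follows that $\phi_1+\phi_2+\phi_3-\phi_4-\phi_5$ is a constant $\phi_*$.

{\bf Step 2. The waves.} No $\eta_k(2,0)$ vanishes. Choose $0\le\chi_k\in C_c^\infty(\Omega_k\setminus\{0\})$ with $\chi_k(\eta_k(2,0))>0$. Choose a compact neighborhood $\Sigma\subset(1,3)\times(-1,1)$ of $(2,0)$ on which $\chi_1(\eta_1)>0$. The linear equations $x+2s\eta_k=P_k'(\eta_k)$, $k=2,3$, determine $(s,x)$ continuously from $(\eta_2,\eta_3)$. We can thus shrink the supports of $\chi_2,\chi_3$ so that $\chi_2(\eta_2)\chi_3(\eta_3)=0$ outside $\Sigma$. Put
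\[
\Psi_k(s,x)=\lambda^{1/2}\int e^{i\lambda\Phi_k(\eta)}\chi_k(\eta)\,d\eta,\qquad a_k(s,x)=\Big(\frac{2\pi}{\Phi_k''(\eta_k)}\Big)^{1/2}\chi_k(\eta_k).
\]
By van der Corput's lemma and stationary phase \cite[Chapter VIII]{St}, we have $|\Psi_k|+a_k\lesssim s^{-1/2}$, and $\Psi_k-a_ke^{i(\lambda\phi_k+\pi/4)}\to0$ pointwise as $\lambda\to\infty$.

For $\theta\in(\R/2\pi\mathbb Z)^5$ and a small $\varrho>0$ let
\[
\Psi^\theta=e^{i\theta_1}\Psi_1+\varrho\sum_{k=2}^5e^{i\theta_k}\Psi_k,\qquad\mathcal I(\theta)=\int_1^\infty\!\!\int_\R F(\Psi^\theta)\psi\,dxds .
\]
The function $s^{-\alpha/2}\psi(x)$ is integrable on this region. By dominated convergence and Step 1, the Fourier coefficient of $\mathcal I$ of index $(1,1,1,-1,-1)$ equals
\[
e^{i(\lambda\phi_*+\pi/4)}\int_1^\infty\!\!\int_\R\Gamma\psi\,dxds+o(1).
\]
Here $\Gamma(s,x)$ is the Fourier coefficient of the same index of the function
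$\theta\mapsto F(a_1e^{i\theta_1}+\varrho\sum_{k\ge2}a_ke^{i\theta_k})$.

If $a_2a_3=0$ then $\Gamma=0$, so $\Gamma$ vanishes outside $\Sigma$. On $\Sigma$ the amplitude $a_1$ is bounded below, and $F(z)=z^{r+1}\bar z^r$ is smooth away from $0$. In the Taylor expansion at $a_1e^{i\theta_1}$, the first term which contributes to $\Gamma$ is the one containing $\pt_z^2\pt_{\bar z}^2F=r^2(r^2-1)|z|^{\alpha-5}z$. Thus, uniformly on $\Sigma$,
\[
\Gamma=\varrho^4r^2(r^2-1)\,a_1^{\alpha-4}a_2a_3a_4a_5+O(\varrho^5).
\]
Since $r>1$, we can fix $\varrho$ so that the integral of $\Gamma\psi$ is nonzero. Call its modulus $2c_0$. For each large $\lambda$ there is then a $\theta$ with $|\mathcal I(\theta)|\ge c_0$. Adding a common constant to the $\theta_k$, we make $\mathcal I(\theta)$ positive.

Finally put $g_\lambda=\lambda^{1/\alpha}\Psi^\theta(1,\cdot)$. Then $S(t)g_\lambda=\lambda^{1/\alpha}\Psi^\theta(1+\lambda t,\cdot)$, and the three assertions follow.
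\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill} for $3<\alpha\le\alpha_*$]
We choose large parameters $M,\Lambda,\lambda,N$ in this order. Define
\[
g=\sum_{j=1}^Mg_{\lambda\Lambda^j},\qquad u_0=M^{-1/4}\Re(e^{iNx}g),\qquad T=\frac1{3N\lambda}.
\]

{\bf Step 1.} For $\Lambda>C_0^2$ the summands have disjoint Fourier supports. By \eqref{sub} each has $\hat L^r$ norm $O(1)$. Hence
\begin{equation}\label{datasmall}
\|u_0\|_{\hat L^r}\lesssim M^{1/r'-1/4}.
\end{equation}
We have $|F(\sum z_j)-\sum F(z_j)|\le C_M\sum_{i\ne j}|z_i|^{\alpha-1}|z_j|$. The functions $b_\lambda$ are the $L^\alpha$-normalized dilates of $b_1\in L^\alpha(0,\infty)$. Therefore the integrals
\[
\int_0^\infty b_{\lambda\Lambda^i}^{\alpha-1}\,b_{\lambda\Lambda^j}\,dt\quad(i\ne j),\qquad\int_{1/\lambda}^\infty b_{\lambda\Lambda^j}^\alpha\,dt
\]
do not depend on $\lambda$ and tend to zero as $\Lambda\to\infty$. Also $\sup_{0\le t\le1/\lambda}\|S(t)\psi-\psi\|_{L^1}\to0$ as $\lambda\to\infty$. By Lemma \ref{five} we can fix $\Lambda=\Lambda(M)$ so that, for all large $\lambda$,
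\begin{equation}\label{main}
\Big|\int_0^{1/\lambda}\!\!\int_\R F(S(t)g)\,\overline{S(t)\psi}\,dxdt\Big|\ge\frac{c_0M}2 .
\end{equation}

{\bf Step 2.} We show that the solution stays close to $u_{\rm lin}=U(t)u_0$. In this step the constants may depend on $M$, but not on $\lambda$ or $N$. Let $S_N(\tau)$ be the multiplier $e^{i\tau(\xi^2+\xi^3/(3N))}$. Then
\begin{equation}\label{modul}
U(t)(e^{iNx}f)=e^{i(Nx+N^3t)}\,(S_N(3Nt)f)(x+3N^2t).
\end{equation}
For $f\in\mathcal S$, $S_N(\tau)f\to S(\tau)f$ in $\mathcal S$ as $N\to\infty$, uniformly for $\tau\in[0,1]$. So for $N$ large in terms of $\lambda$,
\[
\|u_0\|_{H_N^2}+\sup_{0\le t\le T}\|u_{\rm lin}(t)\|_{W_N}\lesssim\lambda^{1/\alpha}.
\]
Put $w=u-u_{\rm lin}$ and
\[
E(t)=N\int_0^t\|u\|_{W_N}^{\alpha-1}dt',\qquad D(t)=\|w\|_{L^\infty([0,t];L^2)}+N^{1/4}\|w\|_{L^4([0,t];W_N)} .
\]
We use the Strichartz estimate $\||D_x|^{1/4}U(t)f\|_{L_t^4L_x^\infty}\lesssim\|f\|_{L^2}$ of \cite{KPV1}, and the bound $\|F(u)\|_{H_N^2}\lesssim\|u\|_{W_N}^{\alpha-1}\|u\|_{H_N^2}$. As long as $t\le T$ and $E(t)\le1$, Duhamel's formula and \eqref{en} give
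\[
D(t)\lesssim N\|F(u)\|_{L^1([0,t];H_N^2)}\lesssim\lambda^{1/\alpha}E(t).
\]
H\"older's inequality in time gives
\[
E(t)\lesssim\lambda^{-1/\alpha}+\lambda^{-(5-\alpha)/4}D(t)^{\alpha-1}.
\]
Thus $\tilde E=\lambda^{1/\alpha}E$ satisfies $\tilde E\le C+C\lambda^{1/\alpha-(5-\alpha)/4}\tilde E^{\alpha-1}$. The exponent of $\lambda$ is negative because $1<\alpha<4$. By continuity and Lemma \ref{energy}, for large $\lambda$ the solution exists on $[0,T]$ and
\begin{equation}\label{boot}
E(T)\le C_M\lambda^{-1/\alpha},\qquad D(T)\le C_M .
\end{equation}

{\bf Step 3.} Let $\varphi=U(t)(e^{iNx}\psi)$. Then $\|\varphi(T)\|_{\hat L^{r'}}=\|\psi\|_{\hat L^{r'}}$, $\|\pt_x\varphi\|_{L^2}\lesssim N$, and
\[
\int_\R w(T)\bar\varphi(T)\,dx=-\mu\int_0^T\!\!\int_\R F(u)\,\pt_x\bar\varphi\,dxdt .
\]
By \eqref{boot}, replacing $F(u)$ with $F(u_{\rm lin})$ changes the right side by at most
\[
CN\int_0^T(\|u\|_{L^\infty}+\|u_{\rm lin}\|_{L^\infty})^{\alpha-1}\|w\|_{L^2}\,dt\le C_M\lambda^{-1/\alpha}.
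\]
In the resulting integral use \eqref{modul} and the variables $\tau=3Nt$, $y=x+3N^2t$. For fixed $\tau$, the carrier phase $\Theta=Nx+N^3t$ is $Ny$ plus a constant. Moreover
\[
\frac1{2\pi}\int_0^{2\pi}F(\Re e^{i\Theta}z)e^{-i\Theta}d\Theta=c_\alpha F(z),\qquad c_\alpha=\frac1{2\pi}\int_0^{2\pi}|\cos\Theta|^{\alpha+1}d\Theta>0 .
\]
By the Riemann-Lebesgue lemma in $y$ and dominated convergence, as $N\to\infty$,
\[
-\mu\int_0^T\!\!\int_\R F(u_{\rm lin})\pt_x\bar\varphi\,dxdt\to\frac{i\mu c_\alpha}3M^{-\alpha/4}\int_0^{1/\lambda}\!\!\int_\R F(S(\tau)g)\overline{S(\tau)\psi}\,dyd\tau .
\]
Taking $\lambda$ and then $N$ large, we obtain from \eqref{main} that $\|w(T)\|_{\hat L^r}\ge cM^{1-\alpha/4}$, with $c>0$ independent of $M$. By \eqref{sub}, this tends to infinity with $M$, while \eqref{datasmall} tends to zero. Since $T\to0$, the proof is complete.
\end{proof}

\subsection{Norm inflation for $\alpha=3$}
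Here $r=1$, and the norm is $\|\hat f\|_{L^\infty}$. A wave of large amplitude will multiply a second wave by a phase which is close to a step function. Such a multiplication is unbounded on $\hat L^1$.

\begin{proof}[Proof of Theorem \ref{thm:ill} for $\alpha=3$]
Write $u(t,x)=v(1+N^2t,x)$. The equation becomes
\[
\mathcal Lv=\mu N^{-2}\pt_x(v^3),\qquad\mathcal L=\pt_s+N^{-2}\pt_x^3 .
\]
Fix a real nonzero $\chi\in C_c^\infty((2,3))$, a function $b\in\mathcal S$, and a number $L>1$. We work on $1\le s\le L^2$ and let $N\to\infty$. The constants in Steps 1 and 2 may depend on $\chi,b,L$.

{\bf Step 1. An approximate solution.} For a smooth amplitude $a$ and phase $\Phi$,
\begin{equation}\label{wkb}
\mathcal L(ae^{iN\Phi})=e^{iN\Phi}\big[iN(\Phi_s-\Phi_x^3)a+a_s-3\Phi_x^2a_x-3\Phi_x\Phi_{xx}a+O(N^{-1})\big].
\end{equation}
For $x<0$ let $\xi=\sqrt{-x/(3s)}$ and $\phi=-2s\xi^3$, so that $\phi_x=\xi$ and $\phi_s=\xi^3$. Let $\phi_0=x+s$. Define
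\begin{gather*}
A(s,x)=s^{-1/2}\chi(\xi)\exp\big(3i\mu\xi\chi(\xi)^2\log s\big)\qquad(A=0\text{ for }x\ge0),\\
B(s,y-3s)=L^{-1}b(y/L)e^{i\vartheta(s,y)},\qquad\vartheta(s,y)=6\mu\int_1^s|A(\sigma,y-3\sigma)|^2d\sigma .
\end{gather*}
These amplitudes solve the transport equations
\[
A_s-3\xi^2A_x+\frac A{2s}=3i\mu\xi|A|^2A,\qquad B_s-3B_x=6i\mu|A|^2B .
\]
Put $v_0=2\Re(N^{1/2}Ae^{iN\phi}+Be^{iN\phi_0})$. Expanding the cube and using \eqref{wkb}, we find
\[
\mathcal Lv_0-\mu N^{-2}\pt_x(v_0^3)=\Re\Big(N^{1/2}C_3e^{3iN\phi}+\sum_\pm C_\pm e^{iN(2\phi\pm\phi_0)}\Big)+O_{L^2}(N^{-1/2}).
\]
The amplitudes $C_3,C_\pm$ are smooth, independent of $N$, and supported in the support of $A$. For these three phases, $\Phi_s-\Phi_x^3$ equals $-24\xi^3$ and $-6\xi(\xi\pm1)^2$, which do not vanish there. Divide each of the three terms by the corresponding $-iN(\Phi_s-\Phi_x^3)$, and let $v_1$ be the real part of the sum. Then $\|v_1\|_{H_N^4}+\|v_1\|_{W_N}\lesssim N^{-1/2}$, and $v_a=v_0+v_1$ satisfies
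\[
\|\mathcal Lv_a-\mu N^{-2}\pt_x(v_a^3)\|_{L^2}\lesssim N^{-1/2},\qquad\|v_a\|_{H_N^4}+\|v_a\|_{W_N}\lesssim N^{1/2}.
\]

{\bf Step 2. The error.} Take $u_0=v_0(1)\in\mathcal S$ and put $w=v-v_a$. As long as $\|w\|_{W_N}\le N^{1/2}$, the exponent in \eqref{en} is $O(1)$, so $\|w\|_{H_N^4}\lesssim N^{1/2}$. With $V=v^2+vv_a+v_a^2$, integration by parts gives
\[
\frac d{ds}\|w\|_{L^2}^2\lesssim N^{-2}\|\pt_xV\|_{L^\infty}\|w\|_{L^2}^2+N^{-1/2}\|w\|_{L^2}.
\]
Since $\|\pt_xV\|_{L^\infty}\lesssim N^2$ and $w(1)=-v_1(1)$, Gronwall's inequality gives $\|w\|_{L^2}\lesssim N^{-1/2}$. By the Gagliardo-Nirenberg inequality,
\[
\|w\|_{W_N}\lesssim N^{1/2}\|w\|_{L^2}^{5/8}\|w\|_{H_N^4}^{3/8}\lesssim N^{3/8}.
\]
For large $N$ this improves the assumed bound. So $v$ exists up to $s=L^2$, and $\|v(L^2)-v_0(L^2)\|_{L^2}\to0$ as $N\to\infty$.

{\bf Step 3. The norms.} We have $|\phi_{xx}(1,x)|\sim1$ on $[-27,-12]$, which contains the support of $A(1)$. Van der Corput's lemma gives
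\begin{equation}\label{data3}
\|u_0\|_{\hat L^1}\le C(\|\chi\|_{C^1}+\|\hat b\|_{L^\infty})
\end{equation}
with an absolute constant $C$.

Let $T=(L^2-1)/N^2$, and pair $u(T)=v(L^2)$ with $e^{-iN\phi_0}\psi(x/R)$. The Fourier transform of this function has $L^1$ norm $\|\hat\psi\|_{L^1}$. As $N\to\infty$ the pairing tends to $\int B(L^2,x)\psi(x/R)dx$, since the other phases $\pm\phi-\phi_0$ and $-2\phi_0$ are non-stationary. Letting $R\to\infty$ afterwards, we obtain
\begin{equation}\label{low3}
\|\hat\psi\|_{L^1}\liminf_{N\to\infty}\|u(T)\|_{\hat L^1}\ge\Big|\int_\R b(y)e^{i\vartheta(L^2,Ly)}dy\Big| .
\end{equation}
Along the line $x=y-3\sigma$ we have $\xi^2=1-y/(3\sigma)$. Hence $\vartheta(L^2,y)=0$ for $y\ge0$. For $-9L^2\le y\le-24$, a change of variable gives
\[
\vartheta(L^2,y)=\vartheta_0:=12\mu\int_2^3\frac{\xi\,\chi(\xi)^2}{\xi^2-1}\,d\xi .
\]
Take $0\le\hat b\in C_c^\infty((0,\infty))$, so that $\int b=0$. As $L\to\infty$, the right side of \eqref{low3} tends to
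\[
|e^{i\vartheta_0}-1|\,\Big|\int_{-\infty}^0b\,dy\Big|=\frac{|e^{i\vartheta_0}-1|}{\sqrt{2\pi}}\int_0^\infty\frac{\hat b(\eta)}\eta\,d\eta .
\]
First choose $\chi$ so small that $C\|\chi\|_{C^1}<\eps/2$ and $0<|\vartheta_0|<\pi$. Next choose $b$ with $C\|\hat b\|_{L^\infty}<\eps/2$ and with the last expression larger than $\|\hat\psi\|_{L^1}/\eps$. This is possible because $\int d\eta/\eta$ diverges. Finally take $L$ and then $N$ large. The theorem follows from \eqref{data3} and \eqref{low3}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{energy}}

By scaling we may take $N=1$. For a smooth nonlinearity, local existence in $H^k$, $k\ge2$, and persistence of regularity are due to Kato \cite{Kato}. Smooth solutions conserve the $L^2$ norm and satisfy
\begin{align*}
\frac d{dt}\|u_x\|_{L^2}^2&=\mu\int F''(u)u_x^3\,dx,\\
\frac d{dt}\|u_{xx}\|_{L^2}^2&=\mu\int\big(5F''(u)u_xu_{xx}^2+2F'''(u)u_x^3u_{xx}\big)dx .
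\end{align*}
For two solutions $u,u'$,
\[
\frac d{dt}\|u-u'\|_{L^2}^2=\mu\int(u-u')^2\,\pt_x\!\int_0^1F'(u'+\theta(u-u'))\,d\theta\,dx .
\]
The last identity holds for regular solutions and gives their uniqueness.

For $\alpha\ge3$ our $F$ is of class $C^3$. Mollify $u_0$ and $F$ at scale $1/n$. The mollified nonlinearities satisfy $|F_n^{(j)}(y)|\lesssim(|y|+1/n)^{\alpha-j}$ for $j\le3$. By the first two identities, the corresponding solutions obey
\[
\frac d{dt}\|u_n\|_{H^2_1}^2\lesssim(\|u_n\|_{W_1}+1/n)^{\alpha-1}\|u_n\|_{H^2_1}^2 .
\]
They are thus bounded in $H^2$ on an interval depending only on $\|u_0\|_{H^2}$. The difference estimate, with the additional term coming from $F_n'-F_{n'}'\to0$, shows that they form a Cauchy sequence in $C_tL^2$. By interpolation they converge in $C_tH^s$ for all $s<2$, and hence in $C_tW_1$. The limit is a regular solution and satisfies \eqref{en} with $k=2$. Iteration extends \eqref{en} to the whole interval of existence.

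For $\alpha=3$ the nonlinearity is smooth. Leibniz' rule, one integration by parts in the top order term, and the Gagliardo-Nirenberg inequality give $\frac d{dt}\|u\|_{H^4_1}^2\lesssim\|u\|_{W_1}^2\|u\|_{H^4_1}^2$. This is the case $k=4$.\qed

\end{document}
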